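\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\vare}{\varepsilon}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\bigskip\noindent(#1) {\em #2}\par\medskip\noindent}
\newtheorem{thm}{}[section]

\title{Congestion and near-linear stable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphs with bounded clique number are known to have near-linear stable sets if they exclude a forest, or all subdivisions of some graph, as induced subgraphs. We prove that excluding one sparse graph already brings the exponent close to one. If $H$ has congestion at most $\xi\le 1/2$, then $H$-free graphs $G$ with bounded clique number have stable sets of size $\Omega(|G|^{1-200\xi\log(1/\xi)})$. The exponent depends neither on the size of $H$ nor on the clique number, and its distance from one is optimal up to a factor $O(\log(1/\xi))$. In particular, the result applies to a single long cycle of either parity, and to a single long subdivision of any graph, even with a forest left unsubdivided.
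\end{abstract}

\section{Introduction}

All graphs are simple, and are finite except for the limit graph of Sections 4 and 5 and its subgraphs. We write $|G|$, $\alpha(G)$, $\omega(G)$, $\chi(G)$ and $\Delta(G)$ for the order, stability number, clique number, chromatic number and maximum degree of $G$. A graph is {\em $H$-free} if it has no induced copy of $H$. We use $\log$ for the binary logarithm.

Following Scott, Seymour and Spirkl~\cite{pure8}, the {\em congestion} of a graph $H$ is the maximum of
$$\frac{|E(J)|-|J|+1}{|E(J)|}$$
over all subgraphs $J$ of $H$ with at least one edge (or zero, if $H$ has no edges). Thus forests are the graphs of congestion zero, and a cycle of length $\ell$ has congestion $1/\ell$. Our result is:

\begin{thm}\label{main}
Let $0<\xi\le 1/2$, let $H$ be a graph with congestion at most $\xi$, and let $k\ge1$ be an integer. There exists $c>0$ such that every non-null $H$-free graph $G$ with $\omega(G)\le k$ satisfies
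$$\alpha(G)\ge c\,|G|^{1-200\,\xi\log(1/\xi)}.$$
\end{thm}

Congestion is the right parameter, because the deletion method of Erd\H{o}s~\cite{erdos} gives the following.

\begin{thm}\label{lower}
If $H$ has congestion $\xi$, where $0<\xi\le 1/3$, then there are arbitrarily large triangle-free, $H$-free graphs $G$ with $\alpha(G)=O(|G|^{1-\xi}\log|G|)$.
\end{thm}

Two lines of work lead to \ref{main}. The first begins with two theorems of Nguyen, Scott and Seymour~\cite{trees,subdiv}, which approximate the Gy\'arf\'as--Sumner conjecture and Scott's conjecture on induced subdivisions respectively. (The latter conjecture is false~\cite{pawlik}.)

\begin{thm}\label{nss}
Let $H$ be a graph, and let $G$ range over graphs with bounded clique number.
\begin{itemize}
\item If $H$ is a forest and $G$ is $H$-free, then $\alpha(G)\ge |G|^{1-o(1)}$.
\item If $G$ contains no subdivision of $H$ as an induced subgraph, then $\alpha(G)\ge |G|/(\log|G|)^{O(1)}$.
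\end{itemize}
\end{thm}

Bierbaumer and Buci\'c~\cite{bb} have since made the loss in the first statement polylogarithmic. Tomon~\cite{tomon} has proved the bound $|G|^{1-o(1)}$ in every degree-bounded class, answering a question of Du and McCarty. None of these results applies when we exclude just one graph $H$ that has a cycle, since the $H$-free graphs then include all graphs of sufficiently large girth.

In~\cite{subdiv} the authors point out that theorems on excluded forests and on excluded subdivisions tend to come in pairs, and ask for common generalizations. They announce one for \ref{nss}, in which all subdivisions of a graph that leave a given tree unsubdivided are excluded. By \ref{main}, what the two hypotheses have in common is that they exclude graphs of arbitrarily small congestion. For instance, we obtain:

\begin{thm}\label{exact}
Let $\ell\ge2$, let $F$ be a forest in a graph $H_0$, and let $H$ be obtained from $H_0$ by replacing each edge not in $F$ by a path of length at least $\ell$. Then $H$-free graphs $G$ with bounded clique number satisfy $\alpha(G)=\Omega(|G|^{1-200(\log\ell)/\ell})$.
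\end{thm}

Indeed, if a subgraph $J$ of $H$ includes exactly $m$ of the long paths, then deleting $m$ edges makes it a forest, and $|E(J)|\ge m\ell$. So $H$ has congestion at most $1/\ell$. Note that in \ref{exact} the length of every path is prescribed, and the exponent does not depend on $H_0$.

The second line of work concerns the Erd\H{o}s--Hajnal conjecture~\cite{eh}. For a general graph $H$, an $H$-free graph $G$ with $\omega(G)\le k$ has a stable set of size $|G|^{c_H/\log k}$ (see Fox and Sudakov~\cite{fs}), and this exponent tends to zero as $k$ grows. For sparse $H$, \ref{main} gives an exponent that is independent of $k$ and close to one. When $H$ is a cycle, this is an induced counterpart of the cycle-complete Ramsey bound of Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{efrs}.

\section{A sketch of the proof}

A graph of small congestion can be built by repeatedly adding a vertex of degree at most one, or a long path joining two old vertices. There are three obstacles to following this construction inside $G$. The paths have prescribed lengths, and in particular prescribed parities. Later paths may start anywhere on earlier ones, so every vertex we use must be able to branch. Finally, the number of paths is not bounded in terms of $\xi$, so we cannot afford to lose anything in the exponent each time we add one.

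We take a sequence of critical counterexamples with $n$ vertices, and pass to a limit in which factors of $n^{o(1)}$ disappear. Tuples of vertices then have a mutual information $I$, measured in units of $\log n$. The maximum degree is $n^{1-\nu}$, where $\nu>0$ by induction on the clique number. Two typical vertices $x,y$ with $I(x;y)<\nu$ cannot be adjacent, and this is how we exclude most chords.

Call a leaf of a partial embedding {\em fresh} if it still has $n^{1-\nu}$ possible positions when everything else is fixed. Criticality makes small sets expand. This lets us grow a tree from a fresh leaf, in such a way that the new vertices have mutual information less than $\nu$ with all the other old ones. Combining stars of maximum degree with expansion in this way follows~\cite{subdiv}, and a related alternation of two kinds of step is used in~\cite{bb}.

Starting from a root $z$, we take $O(\vare^{-1}\log\vare^{-1})$ such steps, where $\vare$ is the loss we allow in the exponent. We reach a set $A$ that is large enough to contain induced trees of its own. Any two independent vertices of $A$ are joined by an induced path through $z$. By resampling $z$ with the two ends fixed, as in dependent random choice~\cite{drc}, we get a new path between them, which is still only weakly correlated with $z$. The trees inside $A$ provide the exact lengths.

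It remains to get from a side branch of such a path back to $A$. For this we take infinitely many copies of everything built so far, with $z$ fixed, and join the copies of one fresh leaf by an induced tree. We step along this tree into a neighbouring copy, and walk back to $A$ inside that copy. The same $z$ and $A$ serve throughout, and so no loss accumulates.

\section{Paths and rainbow trees}

We need two lemmas about finite graphs. The first is the standard way to dismantle a graph of small congestion (compare~\cite{pure8}).

\begin{thm}\label{handles}
Let $\ell\ge 2$ be an integer, and let $J$ be a non-null graph with congestion at most $1/(3\ell)$. Then $J$ has a vertex of degree at most one, or a path of length $\ell$ whose internal vertices have degree two.
\end{thm}
\Proof We may assume that $J$ is connected, with minimum degree at least two. If $J$ is a cycle, its length is at least $3\ell$ and we are done. Otherwise, suppress the vertices of degree two, obtaining a multigraph with $v$ vertices and $e\ge 3v/2$ edges. Then
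$$\frac{|E(J)|}{3\ell}\ge |E(J)|-|J|+1=e-v+1>\frac e3.$$
So one of the $e$ edges represents more than $\ell$ edges of $J$. This proves \ref{handles}.~\bbox

A subgraph is {\em rainbow} under a colouring if its vertices have distinct colours. The case $m=0$ of the next lemma is the theorem of~\cite{bb} with a worse exponent. Sampling for unique neighbours, as below, is also used in~\cite{tomon}.

\begin{thm}\label{rainbow}
For every tree $T$ and all integers $k\ge1$ and $m\ge0$, there exists $c$ with the following property. Let $n\ge4$, and let $G$ be a graph with $|G|\le n$ and $\omega(G)\le k$, with proper colourings $f_1,\ldots,f_m$. If no induced copy of $T$ is rainbow under all of $f_1,\ldots,f_m$, then $\alpha(G)\ge |G|/(\log n)^c$.
\end{thm}
\Proof We use induction on $|T|+k$, for all $m$ at once. We may assume that $|T|,k\ge 2$, and that at most half the vertices of $G$ are isolated. So for some $j$, at least $|G|/(4\log n)$ vertices have degree in $[2^j,2^{j+1})$.

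Put each vertex in a set $Z$ independently with probability $2^{-j-2}$, and declare each colour of each $f_i$ to be {\em left} or {\em right} at random. Let $Y$ be the set of all $y\notin Z$ such that $y$ has exactly one neighbour $h(y)$ in $Z$, each $f_i(y)$ is left, and each $f_i(h(y))$ is right. A vertex with degree in $[2^j,2^{j+1})$ belongs to $Y$ with probability at least $4^{-m}/8$. Fix an outcome with $|Y|\ge |G|/(2^{2m+5}\log n)$.

Obtain $G'$ from $G[Y]$ by deleting all edges $yy'$ with $h(y)=h(y')$, so that $h$ is a proper colouring of $G'$. Obtain $T'$ from $T$ by deleting a leaf, with neighbour $t$ say. Suppose that $G'$ has an induced copy of $T'$ that is rainbow under $f_1,\ldots,f_m,h$. This copy is induced in $G$, and adding $h(t)$ gives an induced copy of $T$ that is rainbow under $f_1,\ldots,f_m$, a contradiction.

By induction, therefore, $G'$ has a stable set $S$ with $|S|\ge |Y|/(\log n)^{O(1)}$. Every clique of $G[S]$ has a common neighbour in $Z$, so $\omega(G[S])\le k-1$. The result follows by applying the inductive hypothesis to $G[S]$. This proves \ref{rainbow}.~\bbox

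\section{Dimension}

We will use Hrushovski's coarse pseudofinite dimension~\cite{hrushovski}; see also~\cite[Section 2]{bays}. Fix a nonprincipal ultrafilter on $\mathbb N$, along which all limits are taken. Let $G_i$ be a graph with vertex set $\{0,\ldots,n_i-1\}$, where $n_i\to\infty$. We work in the ultrapower of the structure of hereditarily finite sets, with a constant symbol for $G=(G_i)$, and we write $n=(n_i)$ and $V=V(G)$.

An {\em internal} set, function or graph is one given by a sequence of finite ones. Counting and random sampling on internal sets are carried out in each coordinate. The {\em dimension} of an internal set $X=(X_i)$ is
$$\delta(X)=\lim \frac{\log|X_i|}{\log n_i}.$$

All tuples and parameter sets are countable, and juxtaposition denotes union. We write $a\equiv_B a'$, and call $a'$ a {\em copy of $a$ over $B$}, if $a,a'$ satisfy the same first-order formulas with parameters in $B$. The ultrapower has the following {\em saturation} property: countably many first-order conditions on countably many unknowns can be satisfied, provided that every finite subset of them can. In particular, if $a\equiv_B a'$, then for every $b$ there exists $b'$ with $ab\equiv_B a'b'$.

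For a finite tuple $a$ of elements of $V$, let $\delta(a/B)$ be the infimum of $\delta(X)$ over all $B$-definable internal sets $X$ containing $a$. We omit $B$ when it is empty. This quantity is unchanged if $aB$ is replaced by a copy, and does not increase when $B$ is enlarged. The statement $\delta(a/bB)\ge\rho$ amounts to countably many first-order conditions on $ab$: namely that $a\notin R(b)$, for every $B$-definable family $R$ of sets of size at most $n^s$, where $s<\rho$ is rational. So such statements may be used with saturation. We need the following standard facts~\cite{hrushovski,bays}.

\begin{thm}\label{facts}
Let $B\subseteq B'$ be parameter sets.
\begin{itemize}
\item $\delta(ab/B)=\delta(a/bB)+\delta(b/B)$ for all finite tuples $a,b$.
\item Every nonempty $B$-definable internal set $X\subseteq V^m$ contains some $a$ with $\delta(a/B)=\delta(X)$.
\item Every finite tuple $a$ has a copy $a'$ over $B$ with $\delta(a'/B')=\delta(a/B)$.
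\end{itemize}
\end{thm}

Define $I(a;Y\mid B)=\delta(a/B)-\delta(a/YB)$. For an infinite tuple $X$, let $I(X;Y\mid B)$ be the supremum over the finite subtuples of $X$. By \ref{facts}, $I$ is nonnegative and symmetric, and satisfies the chain rule
$$I(X;YZ\mid B)=I(X;Y\mid B)+I(X;Z\mid YB).$$
We say $X,Y$ are {\em independent over $B$} if $I(X;Y\mid B)=0$. In that case the chain rule gives
$$I(X;Y)\le I(X;B)\qquad\text{and}\qquad I(XY;B)\le I(X;B)+I(Y;B).$$
By \ref{facts} and saturation, every tuple has a copy over $B$ that is independent over $B$ of any given parameter set. We will use one more consequence of the chain rule several times.

\begin{thm}\label{inherit}
If $Y,Q$ are independent over $pwB$, and $I(Y;w\mid B)\le I(p;w\mid B)-\gamma$, then
$$I(Y;wQ\mid B)\le I(p;wQ\mid B)-\gamma.$$
\end{thm}
\Proof We have $I(Y;Q\mid wB)\le I(pY;Q\mid wB)=I(p;Q\mid wB)$. Adding this to the given inequality proves \ref{inherit}.~\bbox

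\section{The main proof}

We obtain \ref{main} from the following by taking $\vare=200\xi\log(1/\xi)$. (If this is at least one, then \ref{main} is trivial. Otherwise the hypothesis below holds, since $8/\vare<1/\xi$.)

\begin{thm}\label{mainagain}
Let $0<\vare<1$, let $H$ be a graph with congestion less than $\vare/(200\log(8/\vare))$, and let $k\ge1$ be an integer. There exists $c>0$ such that $\alpha(G)\ge c|G|^{1-\vare}$ for every $H$-free graph $G$ with $\omega(G)\le k$.
\end{thm}
\Proof We use induction on $k$, for all $\vare$ at once; the case $k=1$ is trivial. Suppose that there are $H$-free graphs $F_i$ with $\omega(F_i)\le k$ and $|F_i|^{1-\vare}/\alpha(F_i)\to\infty$. We may assume that no induced subgraph of $F_i$ gives a larger value of this ratio. Put $K_i=|F_i|/\alpha(F_i)$. For every nonempty $X\subseteq V(F_i)$,
$$K_i\frac{|X|}{|F_i|}\le \chi(F_i[X])\le K_i\left(\frac{|X|}{|F_i|}\right)^{\vare}(1+\ln|F_i|),$$
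where the upper bound comes from repeatedly removing a maximum stable set.

Choose induced subgraphs $G_i$ of $F_i$ with $\lim \log|G_i|/\log|F_i|=1$, and subject to this, with
$$d=\lim\frac{\log\Delta(G_i)}{\log|G_i|}$$
as small as possible. (The minimum is attained, by saturation.) Form $G$ as in Section 4. It is $H$-free and has clique number at most $k$. We write $\Delta=(\Delta(G_i))$, and $N(x)$ for the set of neighbours of $x$ in $G$. For nonempty internal $X\subseteq V$, let
$$\kappa(X)=\lim\frac{\log\chi(G_i[X_i])}{\log n_i},$$
and let $\kappa=\kappa(V)$. Thus $\kappa=\lim\log K_i/\log n_i\ge\vare$.

\step{1}{If $X\subseteq V$ is internal and nonempty, and $\delta(X)=1-\beta$, then $\kappa-\beta\le\kappa(X)\le\kappa-\vare\beta$. Moreover, $0<d<1$, and there are adjacent $x_0,x_1$ with $\delta(x_0x_1)=1+d$.}
The first statement is the limit of the bounds on $\chi(F_i[X])$. Greedy colouring gives $d\ge\kappa>0$. The hypothesis on $H$ also holds for some $\vare'<\vare$, so by induction on $k$ we have $\kappa(N(v))\le\vare'$ for a vertex $v$ of maximum degree. Hence $\kappa-(1-d)\le\vare'$, and so $d<1$.

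The set of adjacent pairs has dimension $1+d$. For otherwise, deleting the vertices of more than twice the average degree would contradict the minimality of $d$. By \ref{facts}, this proves (1).

\bigskip
Define
$$\nu=1-d,\qquad \theta=\vare\nu/8,\qquad r=\lceil (2/\vare)\ln(8/\vare)\rceil+1.$$
A vertex $x$ is {\em generic} if $\delta(x)=1$. If $x$ is generic and $I(x;y)<\nu$, then $\delta(x/y)>d$, and so {\em $x,y$ are distinct and nonadjacent}. We use this without further comment.

A vertex $p\in X$ is {\em fresh in $X$} if it has a generic neighbour $u\in X$, and $\delta(p/X\setminus p)=d$. In that case $\delta(p/u)=d$, so $p$ is independent of $X\setminus p$ over $u$. Also $\delta(up)=1+d$ and $\delta(u/p)\le d$. Consequently $p$ is generic, $\delta(N(p))=d$, and $I(p;X\setminus p)=\nu$.

\step{2}{Let $X,Y$ be independent over $Z\subseteq X$, and let $p$ be fresh in $X$. Suppose that either $p\notin Z$, or $Z$ contains a neighbour of $p$ and $p$ is fresh in $YZ$. Then $p$ is fresh in $XY$.}
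If $p\notin Z$, then $I(p;Y\mid X\setminus p)\le I(X;Y\mid Z)=0$. If $p\in Z$, then we may assume $p\notin Y$, and
$$I(p;Y\mid X\setminus p)\le I(X;Y\mid Z\setminus p)=I(p;Y\mid Z\setminus p)+I(X;Y\mid Z)=0.$$
This proves (2).

\bigskip
The next statement is the form of expansion that we need.

\step{3}{Let $p$ be a generic vertex, $w$ a finite tuple, $B$ a parameter set, and $\gamma>0$. Suppose that $p$ lies in a $wB$-definable set $X\subseteq V$ with $\kappa(X)<\kappa-I(p;B)-\gamma$. Then there are a nonempty internal set $Y\subseteq V$ and an internal function $f$ on $Y$ such that:
\begin{itemize}
\item $(x,f(x))\equiv_B(p,w)$ for all $x\in Y$;
\item $I(xf(x);f(x')\mid B)\le I(p;w\mid B)-\gamma$ for all $x,x'\in Y$ with $f(x)\ne f(x')$; and
\item the graph $G'$ on $Y$, formed by the edges $xx'$ of $G$ with $f(x)\ne f(x')$, has no internal stable set of dimension $\delta(Y)$.
\end{itemize}}
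Let $\rho=\delta(w/pB)+\gamma$. Given the first bullet, the second says that $\delta(f(x')/xf(x)B)\ge\rho$. We first obtain these two bullets with $\delta(Y)\ge\delta(p/B)-\gamma$.

Take a $B$-definable internal set $P$ containing $(p,w)$, a $B$-definable family $R$ of sets of size at most $n^s$ where $s<\rho$, and a rational $t<\delta(w/pB)$. By saturation, it suffices to find $Y,f$ with $\delta(Y)\ge\delta(p/B)+t-\rho$, such that $(x,f(x))\in P$ for all $x\in Y$, and $f(x')\notin R(x,f(x))$ whenever $f(x')\ne f(x)$.

Let $A$ be the set of vertices $x$ such that $(x,y)\in P$ for at least $n^t$ values of $y$. It is $B$-definable and contains $p$, so $\delta(A)\ge\delta(p/B)$. For $x\in A$, let $Q_x$ be a set of $\lceil n^t\rceil$ such values. Form a set $Z$ by selecting each possible value $y$ independently with probability $n^{-\rho}$. Put $x\in A$ in $Y$, with $f(x)=y$, if $y\in Q_x\cap Z$ and no other member of $Q_x\cup R(x,y)$ lies in $Z$.

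For fixed $x$, these events are disjoint for different $y$. Each has probability at least $n^{-\rho}/2$, since $\rho>\max(s,t,0)$. So some outcome has $|Y|\ge |A|n^{t-\rho}/2$, as required.

For the third bullet, let $Y'$ be a nonempty internal stable set of $G'$. Then $f$ is constant on each component of $G[Y']$, so by the first bullet each component lies in a copy of $X$. Hence $\kappa(Y')\le\kappa(X)$. But if $\delta(Y')=\delta(Y)$, then (1) gives $\kappa(Y')\ge\kappa-I(p;B)-\gamma$, a contradiction. This proves (3).

\bigskip
A {\em bush} is a countable set of generic vertices inducing a rooted tree of finite positive depth, in which every vertex that is not a leaf has infinitely many children.

\step{4}{Let $p$ be generic with $\delta(N(p))=d$, let $w$ be a finite tuple, and let $\gamma>0$. Suppose that $p$ lies in a $w$-definable set $X\subseteq V$ with $\kappa(X)<\kappa-\gamma$. Then there is a bush $Q$ with root $p$ and depth at most two, such that its leaves are fresh in $wQ$, and $I(y;w)\le I(p;w)-\gamma$ for all $y\in Q\setminus p$.}
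Take $Y,f,G'$ from (3), with $B=\emptyset$. It suffices to find the bush with $(x,f(x))$ in place of $(p,w)$, for some $x\in Y$. If $x'$ is adjacent to $x$ in $G'$, then $I(x';f(x))\le I(p;w)-\gamma$. The same bound holds for every $y\in N(x')$ with $\delta(y/x'f(x))=d$, because such a vertex $y$ is independent of $f(x)$ over $x'$.

We will choose the leaves one after another by \ref{facts}, from sets of dimension $d$ that are definable from the vertices fixed beforehand. Each will have dimension $d$ over those vertices, $f(x)$, and the earlier leaves. By additivity, each then also has dimension $d$ over those vertices, $f(x)$, and all the other leaves.

Suppose first that some edge $xx'$ of $G'$ satisfies $\delta(N(x)\cap N(x'))=d$. Choose infinitely many leaves from $N(x)\cap N(x')$ in this way. By Ramsey's theorem, infinitely many of them are pairwise nonadjacent, and these form the required bush with root $x$.

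So we may assume that there is no such edge. The maximum size of $N(x)\cap N(x')$ over the edges of $G'$ is attained, since $G'$ is internal. Hence for every sufficiently small rational $\eta>0$, all these sets have size at most $\lambda=\Delta n^{-\eta}$.

Fix such an $\eta$, and an integer $m\ge1$. For $F\subseteq V$ write $N(F)=\bigcup_{v\in F}N(v)$. For each $x\in Y$, choose (internally) a set $F_x$ of neighbours of $x$ in $G'$ that maximizes $|N(F_x)|-\lambda|F_x|$. We claim that $|F_x|\ge m$ for some $x$.

Suppose not, and write $R_x=N(F_x)$. Then $|R_x|\le m\Delta$. Also $\delta(N(x)\setminus R_x)=d$, since $\delta(N(x))=d$ and $|N(x)\cap R_x|\le m\lambda$. By the choice of $F_x$, we have $|N(x')\setminus R_x|\le\lambda$ for every edge $xx'$ of $G'$.

Let $s=\lceil 5/\eta\rceil$, and form $Z\subseteq V$ by selecting each vertex independently with probability $1/(2m\Delta)$. Let $Y'$ be the set of $x\in Y$ with $Z\cap R_x=\emptyset$ and $|Z\cap N(x)|\ge s$. Each $x\in Y$ lies in $Y'$ with probability at least
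$$\frac14\left(\frac{|N(x)\setminus R_x|}{2m\Delta s}\right)^s=n^{-o(1)}.$$
If $Y'$ contains an edge $xx'$ of $G'$, then $Z$ contains $s$ vertices of $N(x')\setminus R_x$. The probability that this happens for some edge is at most $n^2(\lambda/\Delta)^s\le n^{-3}$. So in some outcome $Y'$ is stable in $G'$ and $\delta(Y')=\delta(Y)$, contrary to (3). This establishes the claim.

By the choice of $F_x$, each member of $F_x$ has at least $\lambda$ neighbours adjacent to no other member. Letting $\eta\to0$ and using saturation, we obtain $x\in Y$ with neighbours $v_1,\ldots,v_m$ in $G'$, such that each set
$$N(v_i)\setminus\Big(N(x)\cup\bigcup_{j\ne i}N(v_j)\Big)$$
has dimension $d$. Choose $m$ leaves from each of these sets, as described above.

If $m$ is large enough in terms of $k$ and a given integer $m'$, we can retain $m'$ pairwise nonadjacent vertices $v_i$, and $m'$ leaves for each, with all the retained leaves pairwise nonadjacent. (By the ordinary and bipartite Ramsey theorems, we can make many groups of leaves stable, and pairwise complete or anticomplete. Then apply Ramsey's theorem to the groups.) Letting $m'\to\infty$ and using saturation again gives the bush. This proves (4).

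\step{5}{There are a generic vertex $x_0$, a pair $z=(x_0,c)$, a $z$-definable stable set $X_0\subseteq N(x_0)$, and a bush $\tau$ of depth at most $2r$ with root $x_1\in X_0$, such that:
\begin{itemize}
\item $\delta(x_1/z)>0$, and $I(y;z)<\nu$ for all $y\in\tau\setminus x_1$;
\item every leaf of $\tau$ is fresh in $z\tau$; and
\item the parent $u_*$ of some deepest leaf satisfies $I(u_*;z)\le\theta$.
\end{itemize}}
Take $x_0,x_1$ from (1). They are generic, and $\delta(x_1/x_0)=\delta(x_0/x_1)=d$. Take the lexicographically first optimal colouring of $G[N(x_0)]$ with colours $0,1,\ldots$. Let $c$ be the colour of $x_1$, and let $X_0$ be its colour class. By (1),
$$I(x_1;z)\le\nu+\delta(c/x_0)\le\nu+\kappa-\vare\nu.$$

Let $\theta_j=(1-\vare/2)^j\nu$. We build $\tau$ in $r$ rounds, maintaining the first two bullets, so that each vertex $y$ added in round $j$ satisfies $I(y;z)\le\theta_j$. In round one we start from $x_1$, and apply (4) to $x_1,z,X_0$ with $\gamma=\kappa-\vare\nu/2$; this is possible since $\kappa(X_0)=0$. A child $y$ of $x_1$ satisfies $I(y;z)<\nu\le I(y;x_1)$, and so $\delta(x_1/z)>0$.

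Suppose that $j<r$ rounds have produced the bush $\tau$. Let $p$ be a deepest leaf added in round $j$, with parent $u$. We first arrange that $p$ is not too weakly correlated with our parameters. For rational $s\in[0,1]$, let $t_s=\lfloor u/n^{1-s}\rfloor$. Since $\delta(t_s/t_{s'})\le|s-s'|$, the function $s\mapsto I(p;zt_s)$ is Lipschitz. It is at most $\theta_j$ at $s=0$, and equals $\nu$ at $s=1$. So we may choose $w=zt_s$ with
$$\theta_j/2<I(p;w)\le\theta_j.$$

Thus $p$ lies in a $w$-definable set of dimension less than $1-\theta_j/2$. By (1), we may apply (4) with $\gamma=\vare\theta_j/2$. Choose the resulting bush $Q$ independent of $\tau$ over $pw$. Each $y\in Q\setminus p$ satisfies $I(y;z)\le I(y;w)\le\theta_{j+1}$. Since $p$ is fresh and $t_s$ is definable from $u$, \ref{inherit} gives $I(y;\tau\setminus p)\le\nu-\gamma$. So $\tau\cup Q$ is a bush, and its leaves are fresh by (2). This completes round $j+1$.

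After round $r$, the parent of a deepest leaf was added in one of the last two rounds, and $\theta_{r-1}\le\theta$. This proves (5).

\bigskip
From now on $z,\tau,u_*$ are fixed. Let $\tau$ have depth $L-1$, and put $D=2L$ and $\ell=7D+13$. Since $L\le 2r+1$ and $\vare^{-1}\log(8/\vare)\ge3$,
$$3\ell\le 84r+81\le (168/\vare)\ln(8/\vare)+249\le (200/\vare)\log(8/\vare).$$
So $H$ has congestion at most $1/(3\ell)$.

A {\em terminal} is a copy over $z$ of a star formed by $u_*$ and infinitely many of its children. Because these children are fresh, $I(\sigma;z)=I(u_*;z)\le\theta$ for every terminal $\sigma$. For $W\subseteq V$, a {\em leaf of $W$} is a vertex of degree one in $G[W]$, and a {\em terminal of $W$} is a terminal contained in $W$ whose leaves are leaves of $W$. If $vv'$ is a cut-edge of $G[W]$, we say, when viewing it from $v$, that the vertices on the side of $v'$ are {\em behind} it.

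A {\em system} is a nonempty countable set $W$ of generic vertices such that $G[W]$ is connected and the following hold, with distances measured in $G[W]$:
\begin{itemize}
\item[(a)] $I(x;z)\le2\theta$ for all $x\in W$;
\item[(b)] every leaf of $W$ is fresh in $zW$;
\item[(c)] for every $x\in W$, there are two terminals of $W$, independent over $z$, whose centres are within distance $D$ of $x$; and
\item[(d)] every non-leaf $v$ is incident with infinitely many cut-edges, behind each of which there is a leaf within distance $D+2$ of $v$.
\end{itemize}

\step{6}{Let $\sigma_1,\sigma_2$ be terminals, independent over $z$, and let $a_i$ be a leaf of $\sigma_i$ for $i=1,2$. Let $O$ be a countable set of vertices. Then there is a system $\Lambda$ that induces a tree and is independent of $zO$ over $\sigma_1\sigma_2$, such that:
\begin{itemize}
\item $\sigma_1,\sigma_2$ are terminals of $\Lambda$, and the distance between $a_1,a_2$ in $\Lambda$ is $D$; and
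\item if $q\in O$ and $I(q;\sigma_i\setminus a_i)\le\nu-3\theta$ for $i=1,2$, then $I(q;y)<\nu$ for all $y\in\Lambda\setminus\{a_1,a_2\}$.
\end{itemize}}
Take copies $\tau^0_1,\tau^0_2,\ldots$ of $\tau$ over $z$, each independent of all the others over $z$, such that $\sigma_i$ is the star at the copy of $u_*$ in $\tau^0_i$ for $i=1,2$. (In these two copies we omit the children of $u_*$ that are not represented in $\sigma_i$.) This is possible because $\sigma_1,\sigma_2$ are independent over $z$. Let $\Lambda^0$ consist of these copies and $x_0$.

The roots of the copies are distinct, since $\delta(x_1/z)>0$, and pairwise nonadjacent, since they lie in $X_0$. If $y$ is any other vertex of a copy, and $y'\in\Lambda^0$ is not in that copy, then $I(y;y')\le I(y;z)<\nu$. So $\Lambda^0$ is a bush of depth $L$ with root $x_0$, and by (2) its leaves are fresh in $z\Lambda^0$.

Let $(z^*,\Lambda)$ be a copy of $(z,\Lambda^0)$ over $\sigma_1\sigma_2$, independent of $zO$ over $\sigma_1\sigma_2$. Let $\tau_i\subseteq\Lambda$ correspond to $\tau_i^0$. We have
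$$I(\Lambda;z)\le I(\sigma_1\sigma_2;z)=I(\sigma_1\sigma_2;z^*)\le 2\theta,$$
which gives (a). Property (b) follows from (2), with $X=z^*\Lambda$, $Y=z$ and $Z=\sigma_1\sigma_2$. Properties (c) and (d), and the first bullet, are clear.

Now let $q$ be as in the second bullet. If $y$ is the root of $\Lambda$, or lies in $\tau_i$ with $i\ge3$, then $y$ is independent of $q$ over $z^*$. So $I(q;y)\le I(q;z^*)\le2\theta<\nu$.

Let $i\in\{1,2\}$, and put $\sigma^-=\sigma_i\setminus a_i$. The set $\tau_i$ is independent of $\sigma_{3-i}$ over $z^*\sigma_i$, and of $q$ over $z^*\sigma_1\sigma_2$. Hence it is independent of $q$ over $z^*\sigma_i$. Since $a_i$ is fresh in $z^*\tau_i$, it follows that $\tau_i\setminus a_i$ is independent of $q$ over $z^*\sigma^-$. Therefore
$$I(q;\tau_i\setminus a_i)\le I(q;z^*\sigma^-)\le I(q;\sigma^-)+I(z^*;q\sigma_1\sigma_2)\le(\nu-3\theta)+2\theta<\nu.$$
This proves (6).

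\bigskip
Let $\mathbb T$ be the countable tree in which every vertex has infinite degree, with a distinguished vertex $0$.

\step{7}{Let $p$ be a leaf of a system $W$, with neighbour $u$. There are copies $(W_i,u_i,p_i)$ of $(W,u,p)$ over $z$, for $i\in V(\mathbb T)$, with $(W_0,u_0,p_0)=(W,u,p)$, such that:
\begin{itemize}
\item the sets $W_i$ are disjoint, and the edges between them are exactly the edges $p_ip_j$ with $ij\in E(\mathbb T)$;
\item each $W_i$ is independent of the union of the others over $zu_ip_i$;
\item $I(q;W_j\setminus p_j)\le\nu-3\theta$ whenever $q\in W_i$ and $i\ne j$; and
\item the union of the sets $W_i$ is a system.
\end{itemize}}
By (1), $\kappa(N(u))\le\kappa-8\theta$, and by (a), $I(p;z)\le 2\theta$. So we may apply (3) with $w=u$, $B=z$ and $\gamma=5\theta$. The function $f$ is a proper colouring of $G'$. By \ref{rainbow} and the last bullet of (3), $G'$ contains a rainbow induced copy of every finite tree, and hence, by saturation, of $\mathbb T$. Being rainbow, this copy is induced in $G$.

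Call its vertices $p_i$, and put $u_i=f(p_i)$. Passing to a copy over $z$, we may assume that $(u_0,p_0)=(u,p)$, and that the family of all pairs $(u_i,p_i)$ is independent of $W$ over $zup$. For each $i\ne0$ in turn, extend $(u_i,p_i)$ to a copy $W_i$ of $W$ over $z$, independent over $zu_ip_i$ of everything chosen so far. The chain rule gives the second bullet.

For $i\ne j$, (3) gives
$$I(W_i;u_j\mid z)\le I(u_ip_i;u_j\mid z)\le I(p_j;u_j\mid z)-5\theta.$$
By \ref{inherit} and (b),
$$I(W_i;W_j\setminus p_j\mid z)\le I(p_j;W_j\setminus p_j\mid z)-5\theta\le\nu-5\theta.$$
Since $I(q;z)\le2\theta$ for $q\in W_i$, the third bullet follows, and it implies the first.

The union inherits (a), and satisfies (b) by (2). It inherits (c), since each terminal loses at most one leaf. Every cut-edge of $W_i$ is a cut-edge of the union, so (d) persists at the non-leaves of $W_i$. Finally, each edge $p_ip_j$ is a cut-edge, and by (c) for $W_j$, there is a leaf behind it within distance $D+2$ of $p_i$. So (d) holds at $p_i$. This proves (7).

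\bigskip
We call the operation in (7) {\em extending at $p$}. We say $W_i$ is a {\em copy at distance $m$} if $i$ has distance $m$ from $0$ in $\mathbb T$.

\step{8}{Let $S$ be a finite set of non-leaves of a system $W$, and let $v,v'\in S$ be distinct. Then some system $W'\supseteq W$ contains a path $P$ of length $\ell$ between $v,v'$, whose interior is disjoint from $S$, such that every edge of $G[S\cup V(P)]$ is an edge of $G[S]$ or of $P$.}
By (d), there are cut-edges $e$ at $v$ and $e'$ at $v'$, with no vertex of $S$ behind either, and with leaves $p,p'$ behind them within distance $D+2$ of $v,v'$ respectively. The two sets behind $e,e'$ are disjoint and anticomplete. This remains true when we extend at leaves behind them.

Extend at $p$, and then at $p'$. In each case apply (c) in a copy at distance one. We obtain terminals $\pi_1,\pi_2$ behind $e$, independent over $z$, with centres within distance $2D$ of each other and within distance $2D+3$ of $v$. We also obtain a terminal $\pi'$ behind $e'$, with centre within distance $2D+3$ of $v'$.

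Next extend at a leaf of $\pi_1$, and let $\pi$ correspond to $\pi_2$ in a copy at distance one. That copy is independent of $\pi'$ over $z$ and its own copy of $\pi_1$. Since $\pi_1,\pi_2$ are independent over $z$, it follows that $\pi,\pi'$ are independent over $z$.

Choose leaves $b$ of $\pi$ and $b'$ of $\pi'$. In the current system, let $Q$ be a shortest path from $v$ to $b$, and let $Q'$ be a shortest path from $v'$ to $b'$. Their lengths are at most $4D+7$ and $2D+4$ respectively. Hence
$$m=\ell-|E(Q)|-|E(Q')|-D-1\ge1.$$

Extend at $b$, let $U_1$ be a copy at distance $m$, and let $(\sigma_1,a_1)$ correspond in $U_1$ to $(\pi,b)$. Then extend at $b'$, let $U_2$ be a copy at distance one, and let $(\sigma_2,a_2)$ correspond in $U_2$ to $(\pi',b')$. By the second bullet of (7), applied to each of these extensions,
$$I(\sigma_1;\sigma_2\mid z)\le I(\sigma_1;\pi'\mid z)\le I(\pi;\pi'\mid z)=0.$$

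Let $W''$ be the system we now have, and let $O=W''\setminus(U_1\cup U_2)$. By the third bullet of (7),
$$I(q;\sigma_i\setminus a_i)\le\nu-3\theta\qquad\text{for all } q\in O\text{ and }i=1,2.$$
(Use the extension at $b$ if $i=1$ and $q$ was present before the last extension. Use the extension at $b'$ otherwise.)

Take $\Lambda$ from (6), and put $W'=O\cup\Lambda$. Then $\Lambda\setminus\{a_1,a_2\}$ is disjoint from and anticomplete to $O$. Let $P$ consist of $Q$, the path of length $m$ from $b$ to $a_1$ in the copy of $\mathbb T$, the path of $\Lambda$ from $a_1$ to $a_2$, the edge $a_2b'$, and $Q'$. It has length $\ell$, and there are no unwanted edges.

It remains to check that $W'$ is a system. It is connected and satisfies (a). Its leaves are the leaves of $W''$ in $O$, and the leaves of $\Lambda$ other than $a_1,a_2$. They are fresh by (2), since $\Lambda$ and $O$ are independent over $z\sigma_1\sigma_2$.

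Each vertex of $W'$ lies either in $\Lambda$, or in a copy from one of the last two extensions that is wholly contained in $O$. These are systems, and each has lost only finitely many leaves. So (c) holds.

For (d), a non-leaf in $O$ has $U_1$ or $U_2$ behind at most two of its cut-edges in $W''$, and its other cut-edges are unaffected. At $a_1$ or $a_2$, all but one of the incident edges of the copy of $\mathbb T$ are unaffected. At a non-leaf of $\Lambda$, at most two incident edges of $\Lambda$ have $a_1$ or $a_2$ behind them, and the others are unaffected. This proves (8).

\bigskip
We now show, by induction on $|J|$, that every induced subgraph $J$ of $H$ is isomorphic to $G[S]$ for some set $S$ of non-leaves of some system. By (6) there is a system, which deals with the null graph. For non-null $J$, apply \ref{handles}.

If $J$ has a path of length $\ell$ whose internal vertices have degree two, delete these vertices, and use the inductive hypothesis and (8). Otherwise, delete a vertex of degree at most one, and let $S$ be given by the inductive hypothesis. To add a vertex adjacent only to $v\in S$, take the other end of a cut-edge at $v$ with no vertex of $S$ behind it, and extend at this new vertex if it is a leaf. To add an isolated vertex, take two such steps in succession and discard the middle vertex; if $S=\emptyset$, take any non-leaf.

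In particular $G$ has an induced copy of $H$, a contradiction. This proves \ref{mainagain}.~\bbox

\section{Excluding sparse graphs}

For completeness, here is the proof of \ref{lower}. Let $J$ be a subgraph of $H$ that attains the congestion, so that $|J|-1=(1-\xi)|E(J)|$ and $|E(J)|\ge3$. Take a random graph on $n$ vertices with edge probability $n^{\xi-1}/10$. The expected numbers of copies of $J$ and of triangles are both at most $n/1000$, and with high probability the stability number is $O(n^{1-\xi}\log n)$. Deleting a vertex from each copy of $J$ and each triangle gives the result.

For a graph $H$, let $\vare(H)$ be the infimum of all $\vare>0$ such that, for every $k$, the $H$-free graphs $G$ with $\omega(G)\le k$ satisfy $\chi(G)=O(|G|^{\vare})$. Repeatedly removing stable sets, we deduce from \ref{main} and \ref{lower}:

\begin{thm}\label{twosided}
If $H$ has congestion $\xi$, where $0<\xi\le1/3$, then
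$\xi\le\vare(H)\le200\,\xi\log(1/\xi)$.
\end{thm}

Letting $\xi$ tend to zero in \ref{main} gives a common form of the results for forests and for subdivisions:

\begin{thm}\label{classes}
Let $\mathcal G$ be a hereditary class such that, for every $\xi>0$, some graph of congestion at most $\xi$ is not in $\mathcal G$. Then $\chi(G)\le|G|^{o(1)}$ for the graphs $G\in\mathcal G$ with bounded clique number.
\end{thm}

Two questions are left open. First, our proof gives no explicit value for the constant $c$ in \ref{main}. Consequently \ref{classes} does not recover the polylogarithmic bounds of~\cite{bb,subdiv} for the classes treated there. One would like a version of \ref{main} in which $H$ may grow with $G$.

Second, we do not know whether the factor $\log(1/\xi)$ in \ref{twosided} is needed. It enters only in (5), where the mutual information decays geometrically and has to be reduced from $\nu$ to $\vare\nu/8$. We expect that it can be removed:

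\begin{thm}
{\bf Conjecture: }There is an absolute constant $C$ such that $\vare(H)\le C\xi$ for every graph $H$ with congestion $\xi$.
\end{thm}

\begin{thebibliography}{99}
\bibitem{bays} M. Bays and E. Breuillard, ``Projective geometries arising from Elekes--Szab\'o problems'', {\em Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 54} (2021).
\bibitem{bb} M. Bierbaumer and M. Buci\'c, ``Polylogarithmic bound for the Gy\'arf\'as--Sumner conjecture'', arXiv:2611.06699.
\bibitem{erdos} P. Erd\H{o}s, ``Graph theory and probability'', {\em Canad. J. Math.} {\bf 11} (1959), 34--38.
\bibitem{efrs} P. Erd\H{o}s, R. Faudree, C. Rousseau and R. Schelp, ``On cycle-complete graph Ramsey numbers'', {\em J. Graph Theory} {\bf 2} (1978), 53--64.
\bibitem{eh} P. Erd\H{o}s and A. Hajnal, ``Ramsey-type theorems'', {\em Discrete Appl. Math.} {\bf 25} (1989), 37--52.
\bibitem{fs} J. Fox and B. Sudakov, ``Density theorems for bipartite graphs and related Ramsey-type results'', {\em Combinatorica} {\bf 29} (2009), 153--196.
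\bibitem{drc} J. Fox and B. Sudakov, ``Dependent random choice'', {\em Random Structures Algorithms} {\bf 38} (2011), 68--99.
\bibitem{hrushovski} E. Hrushovski, ``On pseudo-finite dimensions'', {\em Notre Dame J. Formal Logic} {\bf 54} (2013), 463--495.
\bibitem{trees} T. Nguyen, A. Scott and P. Seymour, ``Trees and near-linear stable sets'', arXiv preprint, 2024.
\bibitem{subdiv} T. Nguyen, A. Scott and P. Seymour, ``Subdivisions and near-linear stable sets'', arXiv preprint, 2024.
\bibitem{pawlik} A. Pawlik, J. Kozik, T. Krawczyk, M. Laso\'n, P. Micek, W. T. Trotter and B. Walczak, ``Triangle-free intersection graphs of line segments with large chromatic number'', {\em J. Combin. Theory Ser. B} {\bf 105} (2014), 6--10.
\bibitem{pure8} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. VIII. Excluding a sparse graph'', {\em Combinatorica} {\bf 44} (2024).
\bibitem{tomon} I. Tomon, ``Independent sets in degree-bounded graphs'', arXiv:2611.41156.
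\end{thebibliography}

\end{document}
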